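\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ztwo}{\mathbb Z/2}

\DeclareMathOperator{\gfree}{g_{\rm free}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Multiple points of maps of compacta]{Multiple points of maps from compacta to Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
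We prove that Hurewicz's general position bound on the multiplicity of maps from $k$-dimensional compacta to $\R^d$ is sharp for all $k<d$, without any prime power restriction. This answers a question of Gromov in the negative. The proof rests on a cohomological estimate for the configuration-like spaces of an arbitrary continuous map. The estimate holds for any number of points and uses only actions of $\Ztwo$.
\end{abstract}

\maketitle

\section{Introduction}

How many points of a $k$-dimensional compactum can a continuous map to $\R^d$ be forced to glue together? For pairs of points the answer is classical: every such compactum embeds in $\R^{2k+1}$, and the van Kampen--Flores complexes do not embed in $\R^{2k}$. Here we answer the question for any number of points.

Throughout, maps are continuous, a compactum is a compact metric space, and $\dim$ is the covering dimension, with $\dim\emptyset=-1$.

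\begin{defn}
The set of \emph{$r$-fold points} of a map $f:X\to Y$ is
$$
B(f,r)=\{y\in Y : |f^{-1}(y)|\ge r\}.
$$
The \emph{multiplicity} of $f$ is the supremum of those $r$ for which $B(f,r)\neq\emptyset$. The map is \emph{light} if all its fibers have dimension at most $0$.
\end{defn}

General position gives the following theorem of Hurewicz~\cite{hur1933}.

\begin{thm}
\label{hurewicz}
Let $X$ be a compactum with $\dim X\le k<d$. Then there is a map $f:X\to\R^d$ such that for every $r$
$$
\dim B(f,r)\le \max\{-1,\ rk-(r-1)d\}.
$$
In particular, the multiplicity of $f$ is at most $\lfloor d/(d-k)\rfloor$.
\end{thm}

In the opposite direction there is the generalized van Kampen--Flores theorem, due to Sarkaria~\cite{sar1991} for primes and to Volovikov~\cite{vol1996} for prime powers.

\begin{thm}
\label{vkf}
Let $r$ be a prime power and $rk\ge (r-1)d$. For any map from the $k$-skeleton of the $(r-1)(d+2)$-dimensional simplex to $\R^d$, the images of some $r$ pairwise disjoint faces have a common point.
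\end{thm}

So the multiplicity bound of Theorem~\ref{hurewicz} is sharp when $\lfloor d/(d-k)\rfloor$ is a prime power. For other $r$ Theorem~\ref{vkf} fails, and no other complex can take the place of the skeleton. The next result follows from the work of \"Ozaydin~\cite{oza1987} and Mabillard--Wagner~\cite{mw2015} for $n\ge 3$, and was proved in~\cite{amsw2021} for $n=2$. For large $n$ the dimension of the target was lowered further in~\cite{aks2023}.

\begin{thm}
\label{almost}
Suppose that $r$ is not a prime power and $n\ge 2$. Then any finite $(r-1)n$-dimensional complex has a map to $\R^{rn}$ under which no $r$ pairwise disjoint faces have a common image point.
\end{thm}

Gromov~\cite{gro2010} asked the corresponding question about compacta. We give it in the form recorded in~\cite[Problem~4.7]{sko2018}, where the negative answer is conjectured.

\begin{prob}
\label{gromov}
Suppose that $r$ is not a prime power. Does every compactum of dimension $(r-1)n$ have a map to $\R^{rn}$ without $r$-fold points?
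\end{prob}

We show that the answer is negative for every $r$ and every $n$. One compactum in each dimension serves for all cases.

\begin{defn}
\label{dendrite}
Let $T_0$ be a segment of length $1$. The metric tree $T_{m+1}$ is obtained from $T_m$ by subdividing every edge at its midpoint and attaching there a new edge of length $2^{-m-1}$. Let $D$ be the completion of $\bigcup_m T_m$ in the path metric, let $C$ be the Cantor set, and put
$$
K_k=D^k\times C.
$$
\end{defn}

The nearest point retraction $D\to T_m$ moves points by at most $2^{-m}$. Hence $D$ is compact and one-dimensional, and $K_k$ is a compactum of dimension $k$.

\begin{cor}
\label{main-cor}
Let $k,d\ge 1$ and $r\ge 2$ be any integers with $rk\ge (r-1)d$. Then every map $K_k\to\R^d$ has an $r$-fold point. Consequently, for $d>k$ the least multiplicity of a map from $K_k$ to $\R^d$ equals
$$
\left\lfloor \frac{d}{d-k}\right\rfloor .
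$$
The same is true for the $k$-dimensional Menger compactum.
\end{cor}

For example, every map $K_{10}\to\R^{12}$ has a $6$-fold point. In these dimensions Theorem~\ref{vkf} gives only $5$-fold points, and Theorem~\ref{almost} shows that no argument with disjoint faces of a finite complex can give more.

We deduce Corollary~\ref{main-cor} from a theorem showing that the dimension estimates in Theorem~\ref{hurewicz} are sharp as well. It involves the target space only through the Krasnosel'skii--Schwarz genus of its space of pairs.

\begin{defn}
The \emph{free genus} $\gfree(Z)$ of a metric space $Z$ with a free involution is the least $d$ for which there is an equivariant map from $Z$ to the sphere $S^{d-1}$ with the antipodal involution. For a metric space $Y$ we denote by $V(Y,2)$ the space of ordered pairs of distinct points of $Y$, with the involution that interchanges the points.
\end{defn}

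The map $(y,y')\mapsto (y-y')/|y-y'|$ shows that $\gfree(V(\R^d,2))\le d$.

\begin{thm}
\label{main}
Let $k,d\ge 1$, and let $Y$ be a metric space with $\gfree(V(Y,2))\le d$. Then for any light map $f:K_k\to Y$ and any integer $r\ge 2$
$$
\dim B(f,r)\ge rk-(r-1)d.
$$
\end{thm}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
A map that is not light has an infinite fiber. For a light map Theorem~\ref{main} gives $\dim B(f,r)\ge 0$, so $B(f,r)\ne\emptyset$. When $d>k$, the inequality $rk\ge(r-1)d$ means $r\le d/(d-k)$, and the matching upper bound is Theorem~\ref{hurewicz}. The Menger compactum is universal~\cite{eng1978}, so it contains a copy of $K_k$.
\end{proof}

Our argument has a parallel in the method by which Karasev and Volovikov~\cite{kv2011} proved the Cohen--Lusk conjecture. They write a coincidence set as the preimage of a diagonal, cover the complementary configuration-like space by simpler pieces, and add up the genera of the pieces. In this way they reach numbers of coincident points other than the order of the acting group. We use similar covers with the group $\Ztwo$. The space of non-constant $(2j-1)$-tuples is covered by two preimages of the space of non-constant $j$-tuples, and for $2j$-tuples one more piece is needed, a preimage of $V(Y,2)$.

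The genus itself cannot be carried through this recursion, because the involution changes at each step. We replace it by a cohomological invariant that does not refer to any action, and prove that this invariant is subadditive for covers of the above symmetric kind (Theorem~\ref{subadd}). The recursion resembles the reflection arguments with the Cauchy--Schwarz inequality in extremal graph theory, see~\cite{cl2017}. The choice of $K_k$ has its origins in Moore's theorem on uncountable families of triods in the plane~\cite{moo1928} and in the non-embeddability of products of graphs~\cite{umm1978}.

Section~\ref{invariants} introduces two invariants of a closed subset and lists their standard properties. Subadditivity is proved in Section~\ref{subadd-sec}, and in Section~\ref{conf-sec} it gives an upper bound for the configuration-like spaces of any map. Section~\ref{dendrite-sec} contains lower bounds, which depend on the geometry of $D$. We compare the two kinds of bounds in Section~\ref{proof-sec} to prove Theorem~\ref{main}. Section~\ref{manifolds} treats maps to manifolds.

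\section{Cohomological codimension of a closed subset}
\label{invariants}

All homology and cohomology is taken with coefficients in the field $\F$ of two elements. For the facts from sheaf theory used below see~\cite{bre1997,ks1990}.

Let $Z$ be a metric space. An Alexander--Spanier $n$-cochain is a function $Z^{n+1}\to\F$. A point lies outside its \emph{support} if the function vanishes on $U^{n+1}$ for some neighborhood $U$ of the point. For a closed set $R\subseteq Z$ let $C^*(Z|R)$ be the complex of cochains with support in $R$, modulo cochains with empty support. We denote its cohomology by
$$
H^*(Z|R)=H^*(Z,Z\setminus R).
$$
On a metric space the sheaves of Alexander--Spanier cochains form a flabby resolution of the constant sheaf $\F$. So $H^*(Z|R)$ is also the sheaf cohomology of $Z$ with supports in $R$. We write $\mathcal H^i_R$ for the sheaf associated with the presheaf $U\mapsto H^i(U|R\cap U)$.

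\begin{defn}
For a closed set $R\subseteq Z$ put
$$
c(Z,R)=\min\{i : H^i(Z|R)\neq 0\},\qquad \codim(Z,R)=\min\{i : \mathcal H^i_R\neq 0\},
$$
where the minimum of the empty set is $+\infty$.
\end{defn}

We need the following properties.

\begin{enumerate}
\item (Comparison)
$c(U,R\cap U)\ge\codim(Z,R)$ for every open $U\subseteq Z$.

\item (Locality)
If $c(U,R\cap U)\ge n$ for all $U$ in a base of $Z$, then $\codim(Z,R)\ge n$. For any open cover of $Z$, the number $\codim(Z,R)$ is the minimum of $\codim(U,R\cap U)$ over the members $U$ of the cover.

\item (Union)
If $R'\subseteq R$ is closed, then
$$
\codim(Z,R)\ge\min\{\codim(Z,R'),\ \codim(Z\setminus R',R\setminus R')\}.
$$
In particular, a finite union of closed sets of codimension $\ge n$ has codimension $\ge n$.

\item (Suspension)
$c(\R^d\times Z,\{0\}\times R)=c(Z,R)+d$.
\end{enumerate}

Comparison follows from the spectral sequence $H^s(U,\mathcal H^t_R)\Rightarrow H^{s+t}(U|R\cap U)$, locality from the definition, and the union property from the exact sequence of a triple. For the last property it is enough to take $d=1$. The cohomology of $\R\times Z$ with supports in $[0,\infty)\times R$ or in $(-\infty,0]\times R$ vanishes by homotopy invariance. The Mayer--Vietoris sequence of these two sets therefore gives
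$$
H^{i+1}(\R\times Z\,|\,\{0\}\times R)\cong H^i(\R\times Z\,|\,\R\times R)\cong H^i(Z|R).
$$

\section{Subadditivity in the presence of an involution}
\label{subadd-sec}

In this section $Z$ and $F$ are nonempty metric spaces, $\tau$ is an involution of $Z$, and the maps $\iota:F\to Z$ and $\pi:Z\to F$ satisfy
\begin{equation}
\label{retraction}
\tau\circ\iota=\iota,\qquad \pi\circ\iota=\id_F.
\end{equation}
Given a closed set $S\subseteq F$, we put
$$
\widehat S=\pi^{-1}(S)\cap\tau(\pi^{-1}(S)).
$$
Thus the complement of $\widehat S$ is covered by two preimages of $F\setminus S$, interchanged by $\tau$. Note that $\iota^{-1}(\widehat S)=S$.

\begin{lem}
\label{doubling}
We have $c(Z,\widehat S)\le 2c(F,S)$.
\end{lem}

\begin{proof}
We use Steenrod's products $\smile_i$ from~\cite{ste1947}, with $\smile_{-1}=0$. For cochains $\phi$ and $\psi$ of degrees $p$ and $q$, the cochain $\phi\smile_i\psi$ has degree $p+q-i$. Its value on a tuple is a fixed sum of products of a value of $\phi$ and a value of $\psi$ on subtuples. One has
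$$
\delta(\phi\smile_i\psi)=\delta\phi\smile_i\psi+\phi\smile_i\delta\psi+\phi\smile_{i-1}\psi+\psi\smile_{i-1}\phi,
$$
and for $p=q=i$ the product is the pointwise one. These identities are checked on a single ordered simplex, so they hold for Alexander--Spanier cochains. The products commute with pullbacks, and the support of $\phi\smile_i\psi$ lies in the intersection of the supports of $\phi$ and $\psi$. In particular, they are well defined modulo cochains with empty support.

We may assume that $n=c(F,S)$ is finite. Take a cocycle $a\in C^n(F|S)$ whose class is nonzero, and put
$$
b=\pi^*a,\qquad w_i=b\smile_i\tau^*b\in C^{2n-i}(Z|\widehat S),\qquad w_{-1}=0.
$$
Since $\tau^*w_{i-1}=\tau^*b\smile_{i-1}b$, the coboundary formula becomes
$$
\delta w_i=(1+\tau^*)w_{i-1}.
$$

Suppose that $H^j(Z|\widehat S)=0$ for all $j\le 2n$. Starting from $e_{-1}=0$, we choose cochains $e_i\in C^{2n-i-1}(Z|\widehat S)$ for $i=0,\ldots,n$ so that
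\begin{equation}
\label{descent}
\delta e_i=w_i+(1+\tau^*)e_{i-1}.
\end{equation}
To do this we only have to check that the right hand side is a cocycle. For $i=0$ this is clear. For $i>0$ its coboundary is
$$
(1+\tau^*)w_{i-1}+(1+\tau^*)\bigl(w_{i-1}+(1+\tau^*)e_{i-2}\bigr)=0,
$$
because $(1+\tau^*)^2=0$ over $\F$.

Now apply $\iota^*$ to~(\ref{descent}) with $i=n$. By~(\ref{retraction}) we have $\iota^*(1+\tau^*)=0$ and $\iota^*b=\iota^*\tau^*b=a$. Hence
$$
\delta(\iota^*e_n)=a\smile_n a=a.
$$
The support of $\iota^*e_n$ lies in $\iota^{-1}(\widehat S)=S$. So $a$ is a coboundary in $C^*(F|S)$, contrary to its choice.
\end{proof}

If one more piece, invariant under $\tau$, is added to the cover, it contributes at most its genus.

\begin{thm}
\label{subadd}
Let $E\subseteq Z$ be a closed invariant set such that $\tau$ is free on $Z\setminus E$ and $\gfree(Z\setminus E)\le d$. Then
$$
c(Z,\widehat S\cap E)\le 2c(F,S)+d.
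$$
\end{thm}

\begin{proof}
Note that $E\supseteq\iota(F)$. Multiply an equivariant map $Z\setminus E\to S^{d-1}$ by the function $\dist(z,E)+\dist(\tau z,E)$ and extend it by zero. We obtain a map $h:Z\to\R^d$ with $h(\tau z)=-h(z)$ and $h^{-1}(0)=E$.

Put $Z'=\R^d\times Z$, $F'=\R^d\times F$, $S'=\{0\}\times S$, and
$$
\tau'(v,z)=(v,\tau z),\qquad \iota'(v,x)=(v,\iota x),\qquad \pi'(v,z)=(v-h(z),\pi z).
$$
These maps satisfy~(\ref{retraction}), since $h\circ\iota=0$. A point $(v,z)$ lies in $\widehat{S'}$ exactly when $z\in\widehat S$ and $v=h(z)=-h(z)$. Thus $\widehat{S'}=\{0\}\times(\widehat S\cap E)$. Lemma~\ref{doubling} and the suspension property give
$$
c(Z,\widehat S\cap E)+d\le 2\bigl(c(F,S)+d\bigr),
$$
which is the required inequality.
\end{proof}

\section{Configuration-like spaces of a map}
\label{conf-sec}

\begin{defn}
For a map $f:X\to Y$ the \emph{$r$-wise coincidence set} is
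$$
R(f,r)=\{(x_1,\ldots,x_r)\in X^r : f(x_1)=\dots=f(x_r)\}.
$$
The points $x_i$ need not be distinct. We denote by $R^\circ(f,r)$ the subset of tuples in which they are pairwise distinct.
\end{defn}

The complement $X^r\setminus R(f,r)$ is the preimage of the configuration-like space denoted by $V(Y,r,r)$ in~\cite{kv2011}. The next theorem is the main step of the paper.

\begin{thm}
\label{upper}
Let $f:X\to Y$ be any map between nonempty metric spaces, and let $\gfree(V(Y,2))\le d$. Then for every integer $r\ge 1$
$$
c(X^r,R(f,r))\le (r-1)d.
$$
\end{thm}

\begin{proof}
Denote the left hand side by $c_r$ and use induction on $r$. We have $R(f,1)=X$ and $H^0(X)\neq 0$, so $c_1=0$. In both of the remaining cases we apply Section~\ref{subadd-sec} with $F=X^j$ and $S=R(f,j)$, where $j=\lceil r/2\rceil<r$.

Let $r=2j-1$ with $j\ge 2$. Write $F=X\times X^{j-1}$ and $Z=X\times X^{j-1}\times X^{j-1}$, and put
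$$
\tau(x,u,u')=(x,u',u),\qquad \iota(x,u)=(x,u,u),\qquad \pi(x,u,u')=(x,u).
$$
The two $j$-tuples $(x,u)$ and $(x,u')$ share the point $x$, so $\widehat S=R(f,r)$. By Lemma~\ref{doubling},
$$
c_r\le 2c_j\le 2(j-1)d=(r-1)d.
$$

Let $r=2j$. Write $Z=X^j\times X^j$ and put
$$
\tau(u,u')=(u',u),\qquad \iota(u)=(u,u),\qquad \pi(u,u')=u.
$$
Let $E\subseteq Z$ be given by the equation $f(u_1)=f(u'_1)$, so that $\widehat S\cap E=R(f,r)$. The formula $(u,u')\mapsto(f(u_1),f(u'_1))$ defines an equivariant map $Z\setminus E\to V(Y,2)$, and hence $\gfree(Z\setminus E)\le d$. By Theorem~\ref{subadd},
$$
c_r\le 2c_j+d\le(2j-1)d=(r-1)d.
$$
\end{proof}

\begin{rem}
Theorem~\ref{upper} alone does not produce $r$-fold points, since the nonzero class may come from tuples with repeated points. This happens, for instance, for an embedding of a cube. The compactum $K_k$ is chosen so that such tuples contribute nothing in degrees up to $rk$.
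\end{rem}

\section{Codimension in products of dendrites}
\label{dendrite-sec}

The space $D$ is a compact $\R$-tree: any two points are joined by a unique arc, this arc is a geodesic, and it depends continuously on its ends. Balls in $D$ are convex, and nonempty convex sets are contractible.

Call a product of $m$ nonempty open convex subsets of $D$ a \emph{box} in $D^m$. Boxes are contractible, they form a base, and a nonempty intersection of finitely many boxes is a box. In particular $D^m$ is locally contractible. So for $U$ open and $N$ closed in $D^m$, the space $H^i(U|N\cap U)$ is dual to the singular homology group $H_i(U,U\setminus N)$.

The first lemma is a standard argument about homological codimension, compare~\cite{dw1981}.

\begin{lem}
\label{dim-codim}
If $N\subseteq D^m$ is closed and $\dim N\le t$, then $\codim(D^m,N)\ge m-t$.
\end{lem}

\begin{proof}
We show by induction on $t$ that $H_i(U,U\setminus N)=0$ for $i<m-t$, whenever $U\subseteq D^m$ is open, $N$ is closed in $U$, and $\dim N\le t$. The case $t=-1$ is trivial, so let $t\ge 0$. We have $H_0(D,D\setminus\{x\})=0$ for every $x\in D$. By the K\"unneth formula and excision, the assertion holds when $N$ is a point.

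Suppose that $z\in H_i(U,U\setminus N)$ is nonzero and $i<m-t$. Singular chains have compact support, so by Zorn's lemma there is a minimal closed subset $N'$ of $N$ such that the image of $z$ in $H_i(U,U\setminus N')$ is nonzero. The set $N'$ has more than one point. Hence it is a union of two proper closed subsets $N_1$ and $N_2$ with $\dim(N_1\cap N_2)\le t-1$. In the Mayer--Vietoris sequence
\begin{multline*}
H_{i+1}(U,U\setminus(N_1\cap N_2))\to H_i(U,U\setminus N')\to\\
\to H_i(U,U\setminus N_1)\oplus H_i(U,U\setminus N_2)
\end{multline*}
the first group vanishes by induction. This contradicts the minimality of $N'$.
\end{proof}

For the diagonal of $D^k\times D^k$ this lemma gives codimension at least $k$. The branch points of $D$ allow us to double this bound.

\begin{lem}
\label{diagonal}
The diagonal of $D^k\times D^k$ has codimension at least $2k$.
\end{lem}

\begin{proof}
Let $\Delta\subset D^2$ be the diagonal. The diagonal of $D^k\times D^k=(D^2)^k$ is $\Delta^k$. By locality and the K\"unneth formula, it suffices to show that
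$$
H_i(U_1\times U_2,(U_1\times U_2)\setminus\Delta)=0,\qquad i=0,1,
$$
for every box $U_1\times U_2\subseteq D^2$. By excision we may replace both factors by $U=U_1\cap U_2$, and we may assume that $U\neq\emptyset$. As $U^2$ is contractible, it remains to see that $U^2\setminus\Delta$ is nonempty and path connected.

For large $m$ the set $U$ contains an edge of $T_m$ together with the edge attached at its midpoint. Given two pairs of distinct points of $U$, consider the convex hull of these points and this triod. It is a finite tree in $U$ with a vertex of degree at least $3$. In such a tree any ordered pair of distinct points can be moved to any other without collisions, since the two points can be interchanged near that vertex.
\end{proof}

The last lemma says that the codimensions of the base and of the fibers add up. The base is not required to be locally connected.

\begin{lem}
\label{fibers}
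Let $W$ be a metric space, let $A\subseteq W$ and $R\subseteq A\times D^m$ be closed, and let $a,b\ge 0$. Put $R_w=\{u\in D^m : (w,u)\in R\}$. If $\codim(W,A)\ge a$ and $\codim(D^m,R_w)\ge b$ for every $w\in W$, then
$$
\codim(W\times D^m,R)\ge a+b.
$$
\end{lem}

\begin{proof}
Fix an open set $O\subseteq W$ and a box $U$, and put $V=(O\times U)\setminus R$. By locality it suffices to prove that $H^i(O\times U,V)=0$ for $i<a+b$.

Write $V$ as a union of sets $O_\lambda\times U_\lambda$, where the $O_\lambda\subseteq O$ are open and the $U_\lambda\subseteq U$ are boxes. For a finite set $\sigma$ of indices denote the corresponding intersections by $O_\sigma$ and $U_\sigma$, with $O_\emptyset=O$ and $U_\emptyset=U$. Let $\F_{O_\sigma}$ be the constant sheaf on $O_\sigma$ extended by zero to $O$. Consider the chain complex of sheaves on $O$
$$
\mathcal Q_j=\bigoplus_{|\sigma|=j,\ U_\sigma\neq\emptyset}\F_{O_\sigma},\qquad j\ge 0,
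$$
whose differential is the sum of the inclusions given by omitting one index. Denote its homology sheaves by $\mathcal G_j$.

The boxes $U_\lambda$ with $w\in O_\lambda$ form a cover of $U\setminus R_w$. The stalk of $\mathcal Q_*$ at $w$ is the augmented chain complex of the nerve of this cover, shifted by one degree. Since $U$ is contractible, the nerve theorem gives
$$
(\mathcal G_j)_w\cong H_j(U,U\setminus R_w).
$$
Therefore $\mathcal G_j=0$ for $j<b$, and every $\mathcal G_j$ vanishes outside $A$.

Let $\mathcal I^*$ be an injective resolution of $\F$ on $O$, and let $p:O\times U\to O$ be the projection. Then $p^{-1}\mathcal I^*$ is a resolution of $\F$ on $O\times U$. By the homotopy invariance of sheaf cohomology~\cite[Section~2.7]{ks1990}, for $U_\sigma\ne\emptyset$ the sheaf $p^{-1}\mathcal I^s$ is acyclic on $O_\sigma\times U_\sigma$, and its space of sections there is $\mathcal I^s(O_\sigma)$. Hence in the double complex
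$$
\Hom(\mathcal Q_j,\mathcal I^s)=\prod_{|\sigma|=j}\Gamma(O_\sigma\times U_\sigma,\,p^{-1}\mathcal I^s)
$$
the column $j=0$ computes $H^*(O\times U)$, the columns $j\ge 1$ form the \v Cech double complex computing $H^*(V)$, and the differential between the two parts is the restriction. So the total complex computes $H^*(O\times U,V)$. Taking the cohomology in $j$ first, we obtain a first quadrant spectral sequence
$$
\Ext^s(\mathcal G_j,\F)\Longrightarrow H^{s+j}(O\times U,V).
$$

It remains to check that $\Ext^s(\mathcal G,\F)=0$ for $s<a$, if the sheaf $\mathcal G$ vanishes outside $A$. Every morphism $\mathcal G\to\mathcal I^s$ lands in the subsheaf $\mathcal I^s_A$ of sections with support in $A$, and this subsheaf is again injective. The cohomology sheaves of the complex $\mathcal I^*_A$ are the restrictions of $\mathcal H^s_A$ to $O$, which vanish for $s<a$. Being a complex of injectives that starts in degree $0$, it is split exact in degrees less than $a$. So $\Hom(\mathcal G,\mathcal I^*)=\Hom(\mathcal G,\mathcal I_A^*)$ has no cohomology in these degrees.
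\end{proof}

\section{Proof of the multiple point theorem}
\label{proof-sec}

We write the points of $K_k^r$ as $(x_1,\ldots,x_r)$, where $x_i=(u_i,\gamma_i)\in D^k\times C$. First we deal with the tuples that have a repeated point.

\begin{lem}
\label{repeated}
Let $f:K_k\to Y$ be a light map to a metric space, and let $r\ge2$. Then the closed set $R'=R(f,r)\setminus R^\circ(f,r)$ satisfies
$$
\codim(K_k^r,R')\ge rk+1.
$$
\end{lem}

\begin{proof}
The set $R'$ is the union of the closed sets $R_{ij}=R(f,r)\cap\{x_i=x_j\}$ over $i<j$. By the union property and symmetry, it is enough to consider $R_{12}$. We add the coordinates in three steps.

The set $A_1=\{\gamma_1=\gamma_2\}$ is closed and nowhere dense in $C^r$. A locally constant function with support in such a set is zero, so
$$
\codim(C^r,A_1)\ge 1.
$$

Next put $W=C^r\times D^k\times D^k$ and $A_2=A_1\times\{u_1=u_2\}$. Lemmas~\ref{diagonal} and~\ref{fibers} give
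$$
\codim(W,A_2)\ge 2k+1.
$$

Finally, $K_k^r=W\times D^{(r-2)k}$ and $R_{12}\subseteq A_2\times D^{(r-2)k}$. If $r=2$, then $R_{12}=A_2$ and we are done. Otherwise the fiber of $R_{12}$ over a point of $A_2$ is
$$
\prod_{i=3}^r\{u_i\in D^k : f(u_i,\gamma_i)=f(u_1,\gamma_1)\}.
$$
Since $f$ is light, this compact set has dimension at most $0$. By Lemma~\ref{dim-codim} its codimension is at least $(r-2)k$. Applying Lemma~\ref{fibers} once more, we obtain
$$
\codim(K_k^r,R_{12})\ge 2k+1+(r-2)k=rk+1.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $R=R(f,r)$, $R^\circ=R^\circ(f,r)$, $R'=R\setminus R^\circ$, and $t=\dim R^\circ$. Thus $-1\le t\le rk$.

Let $N$ be a compact subset of $R^\circ$. Its fibers under the projection $K_k^r=C^r\times D^{rk}\to C^r$ have dimension at most $t$. Lemma~\ref{dim-codim} and Lemma~\ref{fibers}, with $W=A=C^r$ and $a=0$, give $\codim(K_k^r,N)\ge rk-t$. Near each point of $K_k^r\setminus R'$ the set $R^\circ$ coincides with such a compact subset. So by locality
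$$
\codim(K_k^r\setminus R',R^\circ)\ge rk-t.
$$
By Lemma~\ref{repeated} and the union property,
$$
\codim(K_k^r,R)\ge\min\{rk+1,\ rk-t\}=rk-t.
$$
Now the comparison property and Theorem~\ref{upper} yield
$$
rk-t\le c(K_k^r,R)\le (r-1)d,
$$
that is, $t\ge rk-(r-1)d$.

The set $R^\circ$ is a countable union of compact sets. By the sum theorem it contains a compact set $N$ of dimension $t$. The map $(x_1,\ldots,x_r)\mapsto f(x_1)$ sends $N$ into $B(f,r)$, and it is light because its fibers lie in powers of fibers of $f$. A light map of a compactum does not lower the dimension~\cite[Section~1.12]{eng1978}. Hence
$$
\dim B(f,r)\ge t\ge rk-(r-1)d.
$$
\end{proof}

\begin{rem}
The Cantor set is responsible only for the term $+1$ in Lemma~\ref{repeated}. So when $rk>(r-1)d$, the same proof applies to the contractible compactum $D^k$. When $rk=(r-1)d$, which is the case of Problem~\ref{gromov}, the Cantor factor cannot be dropped in general: the dendrite $D$ embeds in the plane, so $D^k$ embeds in $\R^{2k}$.
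\end{rem}

\section{Multiple points of maps to manifolds}
\label{manifolds}

The compactum $K_k$ contains arbitrarily small copies of itself. This makes the result local in both the domain and the target.

\begin{thm}
Let $M$ be a $d$-dimensional topological manifold, let $r\ge2$ and $rk\ge(r-1)d$, and let $f:K_k\to M$ be a map. Then every nonempty open set $U\subseteq K_k$ contains $r$ distinct points with the same image. If $f$ is light, then
$$
\dim B(f|_U,r)\ge rk-(r-1)d.
$$
\end{thm}

\begin{proof}
After shrinking $U$ we may assume that $f(U)$ lies in a chart homeomorphic to $\R^d$. Take an edge of $T_m$ together with everything that grows from it at later stages. The closure of this set is a copy of $D$ scaled by $2^{-m}$, and every nonempty open subset of $D$ contains such a copy. Every nonempty open subset of $C$ contains a Cantor set. Hence $U$ contains a copy of $K_k$, and we apply Corollary~\ref{main-cor} and Theorem~\ref{main} to the restriction of $f$ to this copy.
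\end{proof}

\begin{rem}
The $r$ points cannot in general be kept at a definite distance from each other. Suppose that $r$ is not a prime power, $k=(r-1)n$, $d=rn$, and $n\ge 2$. Given $\epsilon>0$, retract $K_k$ onto the product of $T_m^k$ and a finite subset of $C$, moving points by less than $\epsilon/4$. Triangulate this polyhedron with mesh less than $\epsilon/4$ and map it to $\R^d$ as in Theorem~\ref{almost}. No fiber of the composite map contains $r$ points with all pairwise distances at least $\epsilon$. Thus $r$-fold points can be removed at any one scale, while by Corollary~\ref{main-cor} they cannot be removed at all scales at once.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aks2023}
S.~Avvakumov, R.~Karasev, A.~Skopenkov, \emph{Stronger counterexamples to the topological Tverberg conjecture}, Combinatorica \textbf{43} (2023); arXiv:1908.08731.

\bibitem{amsw2021}
S.~Avvakumov, I.~Mabillard, A.~Skopenkov, U.~Wagner, \emph{Eliminating higher-multiplicity intersections, III. Codimension 2}, Israel J. Math. \textbf{245} (2021), 501--534.

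\bibitem{bre1997}
G.E.~Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{cl2017}
D.~Conlon, J.~Lee, \emph{Finite reflection groups and graph norms}, Adv. Math. \textbf{315} (2017), 130--165.

\bibitem{dw1981}
R.J.~Daverman, J.J.~Walsh, \emph{\v Cech homology characterizations of infinite dimensional manifolds}, Amer. J. Math. \textbf{103} (1981), 411--435.

\bibitem{eng1978}
R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{gro2010}
M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry}, Geom. Funct. Anal. \textbf{20} (2010), 416--526.

\bibitem{hur1933}
W.~Hurewicz, \emph{\"Uber Abbildungen von endlichdimensionalen R\"aumen auf Teilmengen Cartesischer R\"aume}, Sitzungsber. Preuss. Akad. Wiss. (1933), 754--768.

\bibitem{kv2011}
R.N.~Karasev, A.Yu.~Volovikov, \emph{Configuration-like spaces and coincidences of maps on orbits}, Algebr. Geom. Topol. \textbf{11} (2011); arXiv:0911.4338.

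\bibitem{ks1990}
M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{mw2015}
I.~Mabillard, U.~Wagner, \emph{Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems}, arXiv:1508.02349.

\bibitem{moo1928}
R.L.~Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. USA \textbf{14} (1928), 85--88.

\bibitem{oza1987}
M.~\"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, University of Wisconsin--Madison, 1987.

\bibitem{sar1991}
K.S.~Sarkaria, \emph{A generalized van Kampen--Flores theorem}, Proc. Amer. Math. Soc. \textbf{111} (1991), 559--565.

\bibitem{sko2018}
A.~Skopenkov, \emph{Stability of intersections of graphs in the plane and the van Kampen obstruction}, Topology Appl. \textbf{240} (2018); numbering as in arXiv:1609.03727.

\bibitem{ste1947}
N.E.~Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. \textbf{48} (1947), 290--320.

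\bibitem{umm1978}
B.R.~Ummel, \emph{The product of nonplanar complexes does not imbed in $4$-space}, Trans. Amer. Math. Soc. \textbf{242} (1978), 319--328.

\bibitem{vol1996}
A.Yu.~Volovikov, \emph{On the van Kampen--Flores theorem}, Math. Notes \textbf{59} (1996), 477--481.

\end{thebibliography}

\end{document}
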